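\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title{Rigid Bruhat intervals in partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible subvariety of $G/P$ whose Schubert expansion is supported on a Schubert variety $\Sigma$. We ask whether $X$ lies on a translate of $\Sigma$. For $[X]=[\Sigma]$ this is the rigidity problem for Schubert classes. We allow $X$ to have any dimension and any number of terms, and give necessary and sufficient conditions in every Lie type, provided that one term attains all the essential conditions defining $\Sigma$. Under this proviso, which cannot be dropped, every failure of rigidity is detected by a multiple of a single Schubert class.
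\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
If a subvariety of a flag variety satisfies a rank condition, then so does every Schubert class that occurs in its class. Rigidity theorems go in the other direction. Liu, Sheshmani and Yau \cite{LSY} studied when the rank conditions can be recovered from the class, for subvarieties of ordinary and orthogonal flag varieties whose class is a Schubert class. Here we remove the assumption that the class is a Schubert class.

Let $G$ be a complex semisimple group with Weyl group $W$, and let $P$ be a parabolic subgroup. For a minimal coset representative $v\in W^P$, let $\Sigma_v\subset G/P$ be the Schubert variety of codimension $\ell(v)$ and $\sigma_v$ its class. Thus $\Sigma_w\subset\Sigma_z$ if and only if $z\le w$. Translates are always taken under $G$.

\begin{Def}
Let $X\subset G/P$ be an irreducible closed subvariety with $[X]=\sum c_v\sigma_v$. The elements $v$ with $c_v\neq0$ are the \emph{terms} of $X$. We say that $X$ has \emph{type $[z,w]$} if every term is $\ge z$ and some term is $\le w$. Such an $X$ is \emph{primitive} if $\gcd\{c_v\mid v\le w\}=1$.
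\end{Def}

\begin{Prob}\label{problem}
Does every subvariety of type $[z,w]$ lie on a translate of $\Sigma_z$?
\end{Prob}

If so, we call the interval $[z,w]$ \emph{multi-rigid}. If the answer is positive for primitive subvarieties, we call it \emph{rigid}. The interval $[z,z]$ is rigid or multi-rigid exactly when the class $\sigma_z$ is so in the usual sense. Our concern is the case $z<w$.

\subsection{Partial flag varieties of type $A$}
We describe a Schubert variety of $F(d_1,\dots,d_k;n)$ by its preimage in the variety of complete flags $\Lambda_\bullet$. For a unique permutation $p\in S_n$, this preimage is given by the conditions
$$\dim(F_a\cap\Lambda_t)\ge r_p(a,t):=\#\{b\le a\mid p(b)\le t\}.$$
A pair $(a,t)$ is \emph{essential} if $p(a)\le t<p(a+1)$ and $p^{-1}(t)\le a<p^{-1}(t+1)$. In that case $a$ is an \emph{essential sub-index}. Let $t_-(a)$ and $t_+(a)$ be the least and the greatest $t$ for which $(a,t)$ is essential.

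\begin{Thm}\label{thmA}
Let $\Sigma_z\supset\Sigma_w$ be Schubert varieties in $F(d_1,\dots,d_k;n)$ with permutations $p$ and $q$. Set $q(0)=0$ and $q(n+1)=n+1$. Assume that for every essential pair $(a,t)$ of $p$,
\begin{equation}\label{tight}
r_q(a,t)=r_p(a,t)\quad\text{and}\quad q(a)\le t<q(a+1).
\end{equation}
Then $[z,w]$ is rigid (resp.\ multi-rigid) if and only if the following hold:
\begin{enumerate}
\item $p(a)<p(b+1)$ for any two consecutive essential sub-indices $a<b$ of $p$;
\item every essential sub-index $a$ of $p$ satisfies at least one (resp.\ both) of the inequalities
$$q(a-1)\le t_+(a),\qquad q(a+2)>t_-(a).$$
\end{enumerate}
\end{Thm}

For $q=p$ the assumption is automatic, and the inequalities become $p(a-1)<p(a+1)$ and $p(a)<p(a+2)$. The rigid case is then \cite[Corollary 1.3 and Theorem 1.5]{LSY}. (Condition (1) corresponds to the relation of \cite[Definition 1.4]{LSY}, read with $\max$ in place of $\min$.)

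\subsection{Partial flag varieties of arbitrary type}
Let $\Delta$ be the set of nodes of the Dynkin diagram. The role of the essential sub-indices is played by $E(z):=\{i\in\Delta\mid s_iz<z\}$, and that of the essential pairs by the following elements.

\begin{Def}
A \emph{wall} of $z$ is a maximal element $y$ of $\{y\in W\mid y\not\ge z\}$. There is a unique $i$ with $s_iy>y$, the \emph{index} of $y$. The interval $[z,w]$ is \emph{essential} if $w\le s_iy$ for every wall $y$ of $z$, where $i$ is the index of $y$.

For $J\subset\Delta$, write $w=w_Jx$ with $w_J\in W_J$ and $x$ minimal in $W_Jw$. The \emph{pattern} $z_J$ of $[z,w]$ on $J$ is the least $u\in W_J$ such that $ux\ge z$.
\end{Def}

The index and the pattern are well defined by \S\ref{walls}. The interval $[z,z]$ is always essential, and in type $A$ an interval is essential exactly when \eqref{tight} holds. Our main result answers Problem \ref{problem} for all essential intervals.

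\begin{Thm}\label{main}
For an essential interval $[z,w]$ in any $G/P$, the following are equivalent:
\begin{enumerate}
\item $[z,w]$ is rigid (resp.\ multi-rigid);
\item for every $v\in[z,w]$, every irreducible representative of $\sigma_v$ (resp.\ of a multiple of $\sigma_v$) lies on a translate of $\Sigma_z$;
\item for every $J\subset\Delta$, the class $\sigma_{z_J}$ is rigid (resp.\ multi-rigid) in the complete flag variety of type $J$;
\item no pattern $z_J$ appears in Table \ref{table} (resp.\ in addition, $z_J=e$ or $\dim\Sigma_{z_J}\le1$ whenever $|J|=2$).
\end{enumerate}
A subvariety of type $[z,w]$ lies on at most one translate of $\Sigma_z$.
\end{Thm}

\begin{table}[ht]
\begin{tabular}{c|l|l|l}
& diagram $J$ & $E(u)$ & condition on $u\in W_J$\\ \hline
1 & $A_m$, $C_m$ $(m\ge3)$ & $\{1,m\}$ & some simple reflection does not occur in $u$\\
2 & $D_m$ $(m\ge3)$ & $\{1\}$ & $\ell(u)\le m-2$\\
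3 & $B_3$ & $\{3\}$ & $\ell(u)\le2$\\
4 & $G_2$ & $\{2\}$ & $\ell(u)\le4$\\
5 & $B_m$ $(m\ge2)$ & $\{1\}$ or $\{1,m\}$ & $u^{-1}\theta_s$ is positive or $-\alpha_m$\\
6 & $G_2$ & $\{1\}$ & $u^{-1}\theta_s$ is positive or $-\alpha_1$\\
7 & $F_4$ & $\{4\}$ & $u^{-1}\theta_s$ is positive, $-\alpha_3$ or $-\alpha_4$\\
8 & $C_m$ $(m\ge3)$ & $\{2\}$ & $u^{-1}\theta_s$ is positive, $-\alpha_1$ or $-\alpha_{m-1}$\\
9 & $C_m$ $(m\ge3)$ & $\{1,2\}$ & $u^{-1}\theta_s$ is positive
\end{tabular}
\medskip
\caption{Nodes are numbered as in Bourbaki, up to isomorphism of diagrams. In particular $D_3$ is $A_3$ with node $1$ in the middle. The highest short root of $J$ is $\theta_s$.}\label{table}
\end{table}

One might hope that (1) and (2) are equivalent for all intervals. This is false, as we show in $F(2,5;7)$ (Example \ref{counter}). On the other hand, if $z$ has a single wall, then a multi-rigid interval $[z,w]$ is necessarily essential (Proposition \ref{onewall}). We do not classify the non-essential rigid intervals in general.

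\subsection{Applications to Grassmannians}
Index the Schubert classes of $G(k,n)$ by sequences $1\le a_1<\dots<a_k\le n$, so that $\Sigma_a=\{\Lambda\mid\dim(\Lambda\cap F_{a_i})\ge i\}$. Set $a_0=0$ and $a_{k+1}=\infty$. For $X\subset G(k,n)$, let $\gamma_i(X)$ be the least dimension of a subspace that meets every $\Lambda\in X$ in dimension at least $i$. It is asked in \cite[Problem 1.11]{LSY} when $[X]$ determines $\gamma_i(X)$.

\begin{Thm}\label{thmG}
Let $X\subset G(k,n)$ be irreducible, with $[X]=\sum_{a\in A}c_a\sigma_a$ and all $c_a>0$. Fix $i$, and set
$$m=\max_{a\in A}a_i,\qquad A'=\{a\in A\mid a_i=m,\ a_{i+1}\ge m+2\}.$$
Then $\gamma_i(X)=m$ as soon as two of the following three conditions hold:
\begin{enumerate}
\item $a_{i-1}=m-1$ for some $a\in A'$;
\item $a_{i+1}\ge m+3$ for some $a\in A'$;
\item $\gcd\{c_a\mid a\in A'\}=1$.
\end{enumerate}
\end{Thm}

In \cite[Theorem 1.12]{LSY}, conditions (1) and (2) are required of a single term whose first $i$ entries are lexicographically maximal. For multi-rigidity in Grassmannians, we need no assumption on the interval:

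\begin{Cor}\label{corG}
Let $\Sigma_a\supset\Sigma_b$ be Schubert varieties in $G(k,n)$. The interval $[a,b]$ is multi-rigid if and only if
$$b_{i-1}+1=b_i=a_i\le b_{i+1}-3$$
for every $i$ such that $a_i<n$ and $a_{i+1}\ne a_i+1$.
\end{Cor}

For instance, let $3\le k\le n-3$. Suppose that all terms of $X$ satisfy $a_{k-1}\le k$, and that one of the corresponding Schubert varieties contains the fivefold $\Sigma_{1,\dots,k-3,k-1,k,k+3}$. Then all members of $X$ meet a fixed $k$-plane in dimension at least $k-1$, whatever the dimension and the coefficients of $X$.

The rigidity of a single Schubert class has a long history. Multi-rigidity in compact Hermitian symmetric spaces was settled through the work of Walters, Bryant \cite{Bry}, Hong \cite{Hong}, Robles and The \cite{RT}, and Coskun and Robles \cite{CR}. Rigidity in Grassmannians and orthogonal Grassmannians was studied by Coskun \cite{Cos} and Liu \cite{Liu}, and partial flag varieties are treated in \cite{LSY,LSY2}. For smooth Schubert varieties see Hong and Mok \cite{HM} and, in higher Picard number, Ding and Li \cite{DL}. Less is known about classes with several terms. Bryant \cite{Bry} describes subvarieties of Grassmannians on which certain Schubert classes of low degree vanish, Coskun and Ross \cite{CRo} ask which classes have an irreducible representative, and \cite{LSY3} concerns Richardson classes. The closest predecessor of our results is \cite[\S5]{LSY}.

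Our proof attaches a hypersurface to $X$ for each $i\in E(z)$, shows that it is a hyperplane section, and then shows that these hyperplanes come from a flag. The hypersurfaces are analogues of the associated hypersurfaces of \cite{GKZ}, and are built with the action of minimal parabolic subgroups on subvarieties used by Brion \cite{Bri}. The computation in Lemma \ref{list} is modelled on those of Jansou \cite{Jan} and Bravi and Cupit-Foutou \cite{BC} for invariant Hilbert schemes. The idea of inducing counterexamples from smaller homogeneous varieties goes back to \cite{Cos,CR}.

\subsection*{Organization of the paper}
Notation and the combinatorics of walls are in \S\ref{prelim}. The hypersurfaces are introduced in \S\ref{hyper}. We construct the non-rigid examples in \S\ref{flex} and finish the proof of Theorem \ref{main} in \S\ref{general}. Type $A$ is worked out in \S\ref{typeA}, and \S\ref{noness} discusses non-essential intervals.

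\section{Preliminaries}\label{prelim}
This section fixes notation. For standard facts on flag varieties and on the Bruhat order we refer to \cite{Bri2} and \cite{BB}.

\subsection{Flag varieties}
We may assume that $G$ is simply connected. Let $B$ and $B^-$ be opposite Borel subgroups with maximal torus $T$. Write $\alpha_i$ and $\omega_i$ for the simple roots and the fundamental weights, and $\xi_\beta\in\g$ for a root vector. The \emph{support} of $\gamma=\sum\gamma_k\alpha_k$ is $\{k\mid\gamma_k\neq0\}$. For $v\in W$, let $I(v)$ be the set of positive roots $\beta$ with $v^{-1}\beta<0$, or equivalently $s_\beta v<v$. A product $uy$ is \emph{reduced} if $\ell(uy)=\ell(u)+\ell(y)$. The Demazure product is defined by $\overline{BuB}\cdot\overline{ByB}=\overline{B(u\star y)B}$.

Until the proof of Theorem \ref{main} we work on $\B=G/B$. Set
$$\Sigma_v=\overline{B^-vB}/B,\qquad\Omega_v=\overline{BvB}/B.$$
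For an irreducible subvariety $X$, let $S(X)$ be the set of $y\in W$ such that $X$ meets every translate of $\Omega_y$. By Kleiman's transversality theorem, $y\in S(X)$ if and only if $v\le y$ for some term $v$ of $X$. So $X$ has type $[z,w]$ if and only if $S(X)$ contains $w$ and contains no wall of $z$.

For $J\subset\Delta$, let $P_J\supset B$ and $P_J^-\supset B^-$ be the parabolic subgroups with Levi subgroup $L_J$ and Weyl group $W_J$. Let $w_{0,J}$ be the longest element of $W_J$. The flag variety of $L_J$ is $\B_J=P_J/B$, and its translates in $\B$ are called \emph{$J$-fibers}.

\subsection{Walls and patterns}\label{walls}
We use the lifting property in two forms, and also its right-handed version. If $s_iy<y$ and $v\le y$, then $s_iv\le y$. If $s_iy>y$, $v\le s_iy$ and $v\not\le y$, then $s_iv<v$ and $s_iv\le y$.

\begin{Lem}[\cite{OR,Mar}]\label{coset}
Let $x$ be minimal in $W_Jx$. If the set $\{u\in W_J\mid ux\le y\}$ is non-empty, it has a greatest element. If the set $\{u\in W_J\mid ux\ge z\}$ is non-empty, it has a least element.
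\end{Lem}

In particular, patterns exist. Up to multiplication by the longest element, the walls of $z$ form the essential set of Reiner, Woo and Yong \cite{RWY}, and the first assertion below is well known.

\begin{Lem}\label{wall}
Every wall $y$ of $z$ has a unique $i$ with $s_iy>y$, and the set of indices of walls is $E(z)$. If $[z,w]$ is essential, $v\in[z,w]$, and $y$ is a wall of index $i$, then $s_iv<v$ and $s_iv\le y$.
\end{Lem}
\begin{proof}
Since $y$ is not the longest element, some $s_iy>y$, and then $s_iy\ge z$. If this held for two nodes $i\neq j$, Lemma \ref{coset} for $J=\{i,j\}$ and $x=y$ would give $y\ge z$. The lifting property gives $i\in E(z)$, and also the last assertion. Conversely, if $i\in E(z)$, then $s_iz$ is below a wall $y$, and $s_iy<y$ would imply $z\le y$.
\end{proof}

From now on we write $E=E(z)$.

\begin{Lem}\label{pattern}
Let $[z,w]$ be essential and $w=w_Jx$. If $y'$ is a wall of $z_J$ in $W_J$ of index $i$, then $y'x\le y$ for a wall $y$ of $z$ of index $i$. The interval $[z_J,w_J]$ is essential in $W_J$, and $E(z_J)=E\cap J$. Its pattern on $J'\subset J$ is $z_{J'}$.
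\end{Lem}
\begin{proof}
As $y'x\not\ge z$, there is a wall $y\ge y'x$. Since $s_iy'x\ge z$, we have $s_iy>y$. The greatest $u\in W_J$ with $ux\le y$ satisfies $u\ge y'$ and $u\not\ge z_J$, so it is $y'$. Now $s_iw\le y$ gives $s_iw_J\le y'$, and hence $w_J\le s_iy'$. This also shows $E(z_J)\subset E$. The reverse inclusion $E\cap J\subset E(z_J)$ is Lemma \ref{wall} for $v=z_Jx$. The last assertion follows from the definition.
\end{proof}

\section{Hypersurfaces that arise from the walls}\label{hyper}
In this section we turn Problem \ref{problem} into a question about hypersurfaces. All intervals are assumed to be essential.

\subsection{Sweeping}
For a closed subset $X\subset\B$ and $y\in W$, set
$$Z_y(X):=\{gB\mid g\Omega_y\cap X\neq\emptyset\}=\bigcup_{gB\in X}g\Omega_{y^{-1}}.$$
This set is closed, and it is irreducible if $X$ is. We have $Z_u(Z_y(X))=Z_{u\star y}(X)$, and therefore
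\begin{equation}\label{support}
S(Z_y(X))=\{u\mid u\star y\in S(X)\}.
\end{equation}

\begin{Ex}
Let $X$ be the preimage of a curve in $\PP^3$, and let $\Omega_y$ be the preimage of a line. Then $Z_y(X)$ is the preimage of the Chow hypersurface of the curve in $G(2,4)$. It is a Schubert divisor exactly when the curve is a line.
\end{Ex}

\begin{Lem}\label{class}
If $X$ is irreducible of class $\sum c_v\sigma_v$, then $\sum_{uy\text{ reduced}}c_{uy}\sigma_u$ is an integer multiple of $[Z_y(X)]$.
\end{Lem}
\begin{proof}
Let $\pi_k:\B\to G/P_{\{k\}}$ be the projection. Then $Z_{s_k}(X)=\pi_k^{-1}\pi_k(X)$, so $\pi_k^*\pi_{k*}[X]$ is an integer multiple of $[Z_{s_k}(X)]$. The operator $\pi_k^*\pi_{k*}$ sends $\sigma_v$ to $\sigma_{vs_k}$ if $vs_k<v$, and to $0$ otherwise. Iterate along a reduced word for $y$.
\end{proof}

\begin{Prop}\label{H}
Let $X$ have type $[z,w]$.
\begin{enumerate}
\item For each $i\in E$ there is an irreducible hypersurface $H_i(X)$, of class $d_i\sigma_{s_i}$, such that $H_i(X)=Z_{s_iv}(X)=Z_y(X)$ for all $v\in[z,w]\cap S(X)$ and all walls $y$ of index $i$.
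\item The degree $d_i$ divides $c_v$ for every term $v\le w$.
\item $X\subset g\Sigma_z$ if and only if $H_i(X)=g\Sigma_{s_i}$ for all $i\in E$.
\end{enumerate}
\end{Prop}
\begin{proof}
By Lemma \ref{wall}, $Z_{s_iv}(X)\subset Z_y(X)$. The larger variety is not $\B$, since $y\notin S(X)$. The smaller one has codimension at most one, since $s_i\in S(Z_{s_iv}(X))$ by \eqref{support}. So they are the same hypersurface. It is pulled back from $G/P_{\Delta\setminus\{i\}}$, because $P_{\Delta\setminus\{i\}}$ stabilizes $\Omega_y$. This proves (1), and (2) follows from Lemma \ref{class}.

In (3) we may take $g=1$. If $X\subset\Sigma_z$, then $H_i(X)=H_i(\Sigma_z)$ is stable under $B^-$, so it is $\Sigma_{s_i}$. If some point of $X$ is not in $\Sigma_z$, it lies in $b\Omega_y$ for some $b\in B^-$ and some wall $y$. Then $Z_y(X)$ contains $bB$, which lies on no $\Sigma_{s_i}$.
\end{proof}

Note that $H_i(X)$ does not depend on $w$. The common stabilizer of the divisors $\Sigma_{s_i}$, $i\in E$, is $P^-_{\Delta\setminus E}$, which stabilizes $\Sigma_z$. So (3) proves the last sentence of Theorem \ref{main}. Lemma \ref{class} and part (1) also give the following.

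\begin{Cor}\label{sweep}
Let $X$ be irreducible of class $c\sigma_v$, and let $v=uy$ be reduced. Then $Z_y(X)$ has class $c'\sigma_u$ with $c'\mid c$, and $H_i(Z_y(X))=H_i(X)$ for $i\in E(u)$.
\end{Cor}

\subsection{The degree of the hypersurfaces}
If $X$ is primitive, all $d_i$ are $1$. In general the degrees are controlled by the patterns of rank two. We will use that, in a flag variety of rank two, an irreducible curve whose class is a multiple of a Schubert class is a Schubert curve. Indeed, it is contracted by one of the two projections.

\begin{Lem}\label{ranktwo}
Let $X$ have type $[z,w]$, let $i\in E$ and $J=\{i,j\}$, and assume $\dim\Sigma_{z_J}\le1$. Then $H_i(X)$ meets every $J$-fiber $\Phi\not\subset H_i(X)$ in a union of translates of the Schubert divisor $\Sigma_{s_i}$ of $\Phi$.
\end{Lem}
\begin{proof}
The element $y'=s_iw_{0,J}$ is a wall of $z_J$ of index $i$. By Lemma \ref{pattern}, $s_iw\le y'x\le y$ for a wall $y$ of index $i$. So $H_i(X)=Z_{y'x}(X)$, and $H_i(X)\cap\Phi$ is the union of the $Z_{y'}(Y)$, where $Y$ runs over the components of $Z_x(X)\cap\Phi$. Since $Z_{y'}(Y)\ne\Phi$, no term of $Y$ in $\Phi$ is $\le y'$. Hence $Y$ is a point or a curve with a single term. In both cases $Y$ is a Schubert variety of $\Phi$, and $Z_{y'}(Y)$ is a translate of $\Sigma_{s_i}$.
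\end{proof}

\begin{Prop}\label{degree}
Let $H$ be an irreducible hypersurface of class $d\sigma_{s_i}$. Suppose that for every $j\ne i$, it meets a general $\{i,j\}$-fiber in a union of Schubert divisors. Then $d=1$.
\end{Prop}
\begin{proof}
The projection $H\to M:=G/P_{\{i\}}$ is generically finite of degree $d$. Let $\nu:\widetilde M\to M$ be the normalization of $M$ in the function field of $H$. Fix $j\ne i$, and let $F$ be a general fiber of $M\to G/P_{\{i,j\}}$. Then $\nu^{-1}(F)$ is normal, and by assumption it has $d$ components, each birational over $F$. As $F$ is smooth and $\nu$ is finite, $\nu^{-1}(F)$ is a disjoint union of $d$ copies of $F$. So $\nu$ is unramified over $F$.

A non-zero effective divisor on $M$ has class $\sum_{j\ne i}a_j\sigma_{s_j}$ with some $a_j>0$, and then it meets every fiber of $M\to G/P_{\{i,j\}}$. Hence $\nu$ has no branch divisor. By purity of the branch locus it is \'etale. Since $M$ is simply connected, $d=1$.
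\end{proof}

\subsection{Hypersurfaces of degree one}\label{linear}
Let $V_i=H^0(\B,\mathcal O(\Sigma_{s_i}))$. This is an irreducible $G$-module, and the equation $o_i$ of $\Sigma_{s_i}$ is a lowest weight vector, of weight $-\omega_i$. A \emph{tuple} is a point $f=(f_i)$ of $\prod_{i\in E}\PP(V_i)$. It is a \emph{flag} if it lies in the orbit $\mathcal O$ of $o=(o_i)$, which is the only closed orbit. Define
$$X(f):=\{gB\mid f_i\text{ vanishes on }g\Omega_{y^{-1}}\text{ for every }i\in E\text{ and every wall }y\text{ of index }i\}.$$
The proof of Proposition \ref{H}(3) shows that $X(o)=\Sigma_z$.

For $u\in W$, the image of $\Omega_{u^{-1}}$ in $\PP(V_i^*)$ spans the $B$-submodule generated by a vector of weight $u^{-1}\omega_i$. We denote this submodule by $M_i(u)$. Let $K_i\subset V_i$ be the annihilator of the sum of the $M_i(y)$ over the walls $y$ of index $i$. Then $K_i$ is stable under $B$, and $gB\in X(f)$ if and only if $g^{-1}f_i\in K_i$ for all $i$. If $E=\{i\}$, then $K_i$ annihilates $M_i(u)$ for every $u\not\ge z$.

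We call $f$ \emph{admissible} if $X(f)$ meets every translate of $\Omega_w$. Admissible tuples form a closed $G$-stable set. If $X$ has type $[z,w]$ and all $d_i=1$, then the equations $f$ of the $H_i(X)$ are admissible, and $X$ lies on a translate of $\Sigma_z$ if and only if $f$ is a flag. Conversely, if $f$ is admissible, then some component $X$ of $X(f)$ has type $[z,w]$, and $H_i(X)$ is the irreducible divisor $\{f_i=0\}$. Thus
\begin{equation}\label{unique}
Z_y(X(f))=\{f_i=0\}\quad\text{if $f$ is admissible and $y$ is a wall of index $i$.}
\end{equation}

\begin{Lem}\label{restrict}
Let $f$ be admissible, and assume that the sections $f_i$, $i\in E\cap J$, do not vanish identically on $\B_J$. Then their restrictions form an admissible tuple for $[z_J,w_J]$.
\end{Lem}
\begin{proof}
Let $Y=Z_x(X(f))\cap\B_J$. By \eqref{support}, $Y$ meets every $L_J$-translate of $\Omega_{w_J}$. If $y'$ is a wall of $z_J$ of index $i$, then $f_i$ vanishes on $Z_{y'}(Y)\subset Z_{y'x}(X(f))$ by Lemma \ref{pattern}.
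\end{proof}

\section{Non-rigid intervals}\label{flex}
In this section we prove the implications $(2)\Rightarrow(3)\Rightarrow(4)$ of Theorem \ref{main} on $\B$.

\subsection{Induction from a Levi subgroup}
\begin{Prop}\label{induce}
Let $[z,w]$ be essential and $w=w_Jx$. Let $Y\subset\B_J$ be irreducible of class $c\sigma_{z_J}$, and assume that $Y$ is not a translate of $\Sigma_{z_J}$. Then there is an irreducible $X\subset\B$ of class $c\sigma_{z_Jx}$ that lies on no translate of $\Sigma_z$.
\end{Prop}
\begin{proof}
Let $U$ be the unipotent radical of $P_J^-$, and let $X$ be the closure of $\{ulxB\mid u\in U,\ l\in L_J,\ lB\in Y\}$. Consider the maps
$$\B_J\cong P_J^-/B^-\xleftarrow{\ \rho\ }P_J^-\times^{B^-}\Sigma_{w_{0,J}x}\xrightarrow{\ \mu\ }\Sigma_x,$$
where $lB^-$ corresponds to $lw_{0,J}B$. The map $\rho$ is a fiber bundle, and $\mu$ is an isomorphism over $P_J^-xB/B$. So $X=\mu(\rho^{-1}Y)$ is irreducible of class $\mu_*\rho^*[Y]$. Applied to $\Sigma_{z_J}$, the same construction gives $\Sigma_{z_Jx}$. Hence $[X]=c\sigma_{z_Jx}$.

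Let $i\in E\cap J$. Since $Y\subset Z_x(X)$, we have $H_i(Y)\subset H_i(X)$. Moreover $H_i(X)$ is stable under $U$ and $U\B_J$ is dense, so $\B_J\not\subset H_i(X)$. Thus $H_i(Y)$ is a component of $H_i(X)\cap\B_J$. If $X\subset g\Sigma_z$, then all the $H_i(Y)$ are stable under the connected group $gB^-g^{-1}\cap P_J$, whose image in $L_J$ is a Borel subgroup. By Proposition \ref{H}(3), $Y$ is then a translate of $\Sigma_{z_J}$, a contradiction.
\end{proof}

\subsection{The classes in the table}
If $f$ is a tuple and $X\subset X(f)$ is irreducible of codimension $\ell(z)$, then all terms of $X$ are $\ge z$. So $[X]=c\sigma_z$ and $H_i(X)=\{f_i=0\}$. The next lemma controls $c$.

\begin{Lem}\label{one}
Let $X$ be irreducible of class $c\sigma_z$, with all $d_i=1$. If $\langle\omega_i,\beta^\vee\rangle\le1$ for all $i\in E$ and $\beta\in I(z)$, then $c=1$.
\end{Lem}
\begin{proof}
Let $f_i$ be the equation of $H_i(X)$, and let $o_i^*\in V_i^*$ be a highest weight vector. After a general translation, $f_i(o_i^*)\neq0$, and $X\cap\Omega_z$ consists of $c$ points of the form $uzB$ with $u=\prod_{\beta\in I(z)}\exp(t_\beta\xi_\beta)$. For $\beta\in I(z)$, choose a wall $y\ge s_\beta z$, say of index $i$. Then $s_\beta\notin W_{\Delta\setminus\{i\}}$, since $z\not\le y$. So $s_\beta o_i^*$ has weight $\omega_i-\beta$. As $uzB\in us_\beta\Omega_y$, we have $f_i(us_\beta o_i^*)=0$. This equation expresses $t_\beta$ in terms of the coordinates $t_{\beta'}$ of smaller height. So there is at most one point.
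\end{proof}

\begin{Prop}\label{flexible}
If $z$ appears in Table \ref{table} with $J=\Delta$, then $\sigma_z$ is not rigid. If $G$ has rank two, $z\ne e$ and $\dim\Sigma_z\ge2$, then $\sigma_z$ is not multi-rigid.
\end{Prop}
\begin{proof}
In the second statement, $\Sigma_z$ is the preimage of a proper Schubert variety of positive dimension in some $G/P$ whose even Betti numbers are all $1$. A general complete intersection of $\ell(z)$ quadrics in $G/P$ is irreducible, and its class is $c\sigma_z$ with $c>1$. We turn to the table.

\emph{Row 1.} We have $z=z'z''$, where $z'\neq e$ and $z''\ne e$ are supported on the two sides of a missing node $a$. A term of $\sigma_{z'}\sigma_{z''}$ has length $\ell(z)$ and lies above $z'$ and $z''$, so it is $z$. Restriction to the product $\B_{\Delta\setminus\{a\}}$ shows that its coefficient is $1$. So for general $g$ the Richardson variety $X=\Sigma_{z'}\cap g\Sigma_{z''}$ has class $\sigma_z$. Since $s_1z\not\ge z'$, we have $H_1(X)=Z_{s_1z}(\Sigma_{z'})=\Sigma_{s_1}$. Likewise $H_m(X)=g\Sigma_{s_m}$. These two divisors do not form a flag.

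\emph{Rows 2 and 3.} Here $E=\{i\}$, the module $V_i$ is minuscule of dimension $2r$, the orbit $\mathcal O$ is a quadric, and $\ell(z)\le r-2$. There is one wall $y$, and $\dim M_i(y)=\ell(z)$. Thus $X(f)$ is the zero locus of a section of a vector bundle of rank $\ell(z)$. It is non-empty of the expected codimension for $f=o$, and hence also for nearby $f\notin\mathcal O$. Apply Lemma \ref{one} to a component.

\emph{Row 4.} For $z=s_2s_1s_2s_1$, the variety $\Sigma_z$ is the preimage of a line on the five-dimensional quadric. Such lines form a family of dimension $7$, while the translates of $\Sigma_z$ form a family of dimension $5$. The shorter elements follow from Corollary \ref{sweep}.

\emph{Rows 5--9.} Let $i\in E$ be the node with $\omega_i=\theta_s$, and let $h$ be the height of $\theta_s$. We construct a representative for which $H_i$ is not a Schubert divisor. If $\langle z^{-1}\theta_s,\alpha_k^\vee\rangle>0$, then $zs_k>z$ and $E(zs_k)=E$. By Corollary \ref{sweep}, we may therefore assume that $z^{-1}\theta_s=-\alpha_k$, or that $G$ has type $C_m$ and $z^{-1}\theta_s=\alpha_k$.

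For a short root $\nu$, let $u_\nu$ be the minimal element with $u_\nu^{-1}\theta_s=\nu$. If $\beta>0$ and $\langle\nu,\beta^\vee\rangle>0$, then $u_\nu<u_{s_\beta\nu}$. For short simple roots $\alpha,\alpha'$ this gives:
\begin{itemize}
\item $\ell(u_\alpha)=h-1$ and $\ell(u_{-\alpha})=h$;
\item $u_\alpha<u_{-\alpha'}$ if $\alpha$ and $\alpha'$ are equal or adjacent;
\item $u_{-\alpha}\le u_{-\delta}$ if $\delta$ is a positive short root whose support contains $\alpha$ (by induction on the height of $\delta$).
\end{itemize}
Let $G'\supset T$ be a connected subgroup of type
$$D_m\subset B_m,\qquad A_2\subset G_2,\qquad B_4\subset F_4,\qquad C_1\times C_{m-1}\subset C_m.$$
It contains all long roots and fixes a non-zero vector $f_i\in V_i$, which is not a flag. The closed orbit $Y=G'B/B$ has codimension $m$, $3$, $8$, $2m-2$ respectively, and this number is $h$. Call a simple root \emph{missing} if it is not a root of $G'$. As $f_i$ has weight zero and is invariant under $G'$, it annihilates $M_i(y)$ unless $y^{-1}\theta_s$ is negative and its support contains a missing root $\alpha$. In that case $y\ge u_{-\alpha}$.

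Suppose first that $E=\{i\}$ and $z=u_{-\alpha_k}$. In each case allowed by the table, we can choose $G'$ so that $\alpha_k$ is the only missing root. Then $Y\subset X(f)$, and we take $X=Y$.

Next let $G$ have type $C_m$ and $z^{-1}\theta_s=\alpha_k$. Choose $G'$ to be the stabilizer of the plane spanned by the standard basis vectors $e_{\pm k}$ of weights $\pm\epsilon_k$. The missing roots are $\alpha_k$ and, if $k>1$, $\alpha_{k-1}$. If $z=u_{\alpha_k}$, we again have $Y\subset X(f)$. Every wall satisfies $ys_k<y$, because $zs_k>z$. So $X=Z_{s_k}(Y)$ lies in $X(f)$, and it has codimension $h-1=\ell(z)$. In row 9 we have $z=s_1u_{\alpha_k}$ and $z^{-1}\epsilon_1=-\epsilon_{k+1}$. Let $f_1$ be the symplectic pairing with $e_k$. Then $f_1\in K_1$. Also $f_2\in K_2$, since a wall $y$ of index $2$ has $s_1y<y$, and so $y\not\ge u_{\alpha_k}$. We take $X=Z_{s_k}(Sp_{2m-2}B/B)\subset X(f)$, which has codimension $h=\ell(z)$.

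Finally let $G$ have type $B_m$, with $E=\{1,m\}$ and $z^{-1}\epsilon_1=-\epsilon_m$. Take $f=(f_1,o_m)$, so that $zB\in X(f)$. Let $X\subset X(f)$ be the closure of the orbit of $zB$ under $G'\cap P^-_{\Delta\setminus\{m\}}$. The weights of the normal space to this orbit at $zB$ are $m$ short roots and the roots $\epsilon_a+\epsilon_b$ in $I(z)$. The other elements of $I(z)$ are $\epsilon_1$ and, for each $a\ge2$, exactly one of $\epsilon_a$ and $\epsilon_1-\epsilon_a$. So $X$ has codimension $\ell(z)$.

In all cases $[X]=c\sigma_z$, and it remains to show $c=1$. We have $\langle\theta_s,\beta^\vee\rangle\le1$ for $\beta\ne\theta_s$, and the second node of $E$, if there is one, is minuscule. If $z^{-1}\theta_s>0$, Lemma \ref{one} applies. If $z^{-1}\theta_s=-\alpha_k$, then $X$ lies in an orbit $G'vB/B$ such that $v\alpha_k$ is not a root of $G'$. The projection $\pi_k$ is injective on this orbit. Hence $Z_{s_k}(X)$ has class $c\sigma_{zs_k}$, and Lemma \ref{one} applies to it.
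\end{proof}

\section{The rigidity problem in arbitrary type}\label{general}
In this section we show that an admissible tuple which is not a flag produces a pattern in Table \ref{table}.

\subsection{Cuspidal tuples}
In this subsection $E$ is any non-empty set of nodes.

\begin{Def}
A tuple $f$ is a \emph{flag along $J$} if, for general $g\in G$, the restrictions of the $gf_i$, $i\in E\cap J$, to $\B_J$ form a flag for $L_J$. It is \emph{cuspidal} if it is a flag along every $J\ne\Delta$ but is not a flag.
\end{Def}

If $f$ is a flag along $J$, then every element of $\overline{Gf}$ whose restrictions are non-zero restricts to a flag. In particular,
\begin{equation}\label{levi}
\text{if $J\neq\Delta$, no cuspidal tuple has each $f_i$ in the $L_J$-module generated by $o_i$.}
\end{equation}

\begin{Lem}\label{list}
If a cuspidal tuple exists, then $\Delta$ is connected. Either $\Delta$ is a chain of at least two nodes and $E$ consists of its two ends, or $(\Delta,E)$ is one of
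$$(D_m,\{1\}),\ (B_m,\{1\}),\ (B_3,\{2\}),\ (B_3,\{3\}),\ (G_2,\{1\}),\ (G_2,\{2\}),\ (F_4,\{4\}),$$
$$(C_m,\{2\}),\ (C_m,\{1,2\})\quad(m\ge3).$$
\end{Lem}
\begin{proof}
The \emph{depth} of a weight vector of $V_i$ is its weight plus $\omega_i$. The space $\g o_i$ has a basis consisting of $o_i$ and the $\xi_\beta o_i$, for the positive roots $\beta$ whose support contains $i$. The normal space to $\mathcal O$ at $o$ is $N=(\bigoplus_{i\in E}V_i/\C o_i)/\g o$. If $f$ is cuspidal, the fiber at $o$ of the normal cone of $\mathcal O$ in $\overline{Gf}$ is a non-zero closed $B^-$-stable cone in $N$. By Borel's fixed point theorem it contains a $B^-$-eigenvector. Represent it by $n=(n_i)$, of depth $\gamma$. Then $\gamma$ is not a simple root, and for every $k\in\Delta$ there is $\eta_k\in\g$ of weight $\gamma-\alpha_k$ with
\begin{equation}\label{eigen}
\xi_{-\alpha_k}n_i=\eta_ko_i\quad\text{for all }i\in E.
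\end{equation}

Let $J$ be the support of $\gamma$. Restriction to $\B_J$ is a morphism near $o$. It induces a map from $N$ to the corresponding normal space for $L_J$, which is bijective in depth $\gamma$. If $J\ne\Delta$, this map kills the normal cone, since $f$ is a flag along $J$. So $J=\Delta$, and in particular $\Delta$ is connected of rank at least two. We may assume that it is not $G_2$, where the statement allows every $E$.

\emph{Case I: $n_i\in\g o_i$ for all $i$.} Then $\gamma$ is a root and $n_i=c_i\xi_\gamma o_i$, where the $c_i$ are not all equal. If $\gamma-\alpha_k$ is a root, \eqref{eigen} shows that $c_i$ is constant on the part of $E$ in its support. So $k\in E$ and $\gamma_k=1$. Any root of full support is reached from the root $\sum_{k\in\Delta}\alpha_k$ by adding simple roots one at a time through roots. Hence $\gamma=\sum_{k\in\Delta}\alpha_k$. Now every end $k$ of $\Delta$ lies in $E$, and $c_i$ is constant on $E\setminus\{k\}$. This forces $|E|=2$, so $\Delta$ is a chain with ends $E$.

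\emph{Case II: $n_i\notin\g o_i$ for some $i$.} Changing the representative, we may assume that $n_i$ lies in an $L_{\Delta\setminus\{i\}}$-stable complement of $\g o_i$. Then $\xi_{-\alpha_k}n_i=0$ for $k\ne i$. After scaling, $\xi_{-\alpha_i}n_i=\xi_\beta o_i\ne0$, where $\beta=\gamma-\alpha_i$ is a root of full support. Thus $\gamma_i\ge2$, and:
\begin{enumerate}
\item[(a)] $(\gamma,\alpha_k)\le0$ for $k\ne i$;
\item[(b)] if $\beta-\alpha_k$ is a root, then $k$ is equal or adjacent to $i$.
\end{enumerate}
For (b), note that otherwise $\xi_{-\alpha_k}\xi_\beta o_i=\xi_{-\alpha_i}\xi_{-\alpha_k}n_i=0$. Also, $V_i$ is not the standard module of a symplectic group, for which $V_i=\g o_i$.

To bound $\gamma_i$, let $\phi$ be the derivation from the free Lie algebra on the $\xi_{-\alpha_k}$ to $\g$ that sends $\xi_{-\alpha_i}$ to $\xi_\beta$ and the other generators to $0$. It has weight $\gamma$, and $Rn_i=\phi(R)o_i$ for every $R$. Suppose that $\phi$ kills the Serre relations. Then it is a cocycle on the nilradical $\mathfrak n^-$ of the Lie algebra of $B^-$. By Kostant's theorem \cite{Kos}, the weights of $H^1(\mathfrak n^-,\g)$ are the $\alpha_k-s_k\theta$, where $\theta$ is the highest root. None of them is $\gamma$. So $\phi(R)=[R,\xi]$ for some $\xi\in\g$ of weight $\gamma$. Then $n_i-\xi o_i$ is killed by $\mathfrak n^-$, hence is zero, a contradiction. So some Serre relation $R$ has $\phi(R)\ne0$ and $\phi(R)o_i=0$. Its degree in $\xi_{-\alpha_i}$ is therefore at least $\gamma_i$. This leaves two possibilities.

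The first is that $\gamma_i=3$, the root $\alpha_i$ is short with a long neighbor $\alpha_k$, and $\gamma-3\alpha_i-\alpha_k$ is zero or a root. The support of this difference is connected, omits $i$, and contains all nodes other than $i$ and $k$. This is impossible in $F_4$. In $B_m$ and $C_m$ it gives $\gamma_1=\dots=\gamma_{m-2}=1$, so $m\le3$ by (a). Thus $(\Delta,i)$ is $(B_3,3)$ or $(C_3,2)$.

The second is that $\gamma_i=2$. By (a),
$$(\beta,\beta)-(\alpha_i,\alpha_i)=\sum_{k\ne i}\gamma_k(\gamma,\alpha_k)\le0.$$
Suppose that the inequality is strict, so that $\alpha_i$ is long, $\beta$ is short and $\beta_i=1$. We apply (b). In $B_m$ the nodes $k=1,m$ show that $(\Delta,i)$ is $(B_2,1)$ or $(B_3,2)$. In $C_m$, $m\ge3$, the node $k=1$ gives a contradiction. In $F_4$ so does $k=4$, except for $\beta=\alpha_1+2\alpha_2+3\alpha_3+\alpha_4$, where $i=1$ and we use $k=3$.

If equality holds, then $\gamma=c\omega_i$, and $c\in\{1,2\}$ because $\gamma-\omega_i$ is a weight of $V_i$. If $c=2$, the coefficient of $\alpha_i$ in $\omega_i$ is $1$. Apart from the symplectic standard module, this happens only for $(B_m,1)$ and $(D_m,1)$. If $c=1$, then $\omega_i=s_i\beta$ is a root. If it were $\theta$, then $n_i$ would lie in the center of the Levi subalgebra of $V_i=\g$. This center is spanned by $[\xi_\theta,\xi_{-\theta}]\in\g o_i$, a contradiction. So $\gamma=\theta_s$, and $(\Delta,i)$ is $(C_m,2)$ or $(F_4,4)$. These are the only instances of Case II in which $\gamma$ is a root.

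It remains to consider a second node $j\in E$. By \eqref{eigen}, $\xi_{-\alpha_i}n_j=\xi_\beta o_j\ne0$. If $\gamma$ is not a root, then $n_j$ lies in any $L_{\Delta\setminus\{j\}}$-stable complement of $\g o_j$. So it is killed by $\xi_{-\alpha_i}$, a contradiction. If $\gamma=\theta_s$, the above analysis applied to $j$ shows that $n_j$ is a non-zero multiple of $\xi_\gamma o_j$. Take $k=1$ in $C_m$ and $k=3$ in $F_4$. Then $\gamma-\alpha_k$ is a root whose support contains $i$, so $\eta_k=0$. Hence this support does not contain $j$. This leaves only $j=1$ in $C_m$.
\end{proof}

\subsection{Admissible cuspidal tuples}
\begin{Prop}\label{cusp}
Let $[z,w]$ be essential, and suppose that an admissible cuspidal tuple $f$ exists. Then $z$ appears in Table \ref{table}, or $G$ has type $F_4$ and the pattern $z_{\{1,2,3\}}$ appears in it.
\end{Prop}
\begin{proof}
We assume the contrary and go through Lemma \ref{list}. In the classical types, a point of $\B$ is a flag $\Lambda_\bullet$ in the standard module. In types $A$, $B$, $C$, the weights of this module form a chain. So if $1\in E$, there is one wall $y$ of index $1$, and $y^{-1}\omega_1$ is the non-zero weight immediately above $z^{-1}\omega_1$. In types $A_m$ and $C_m$, with $W\subset S_{m+1}$ or $S_{2m}$, this wall says that $f_1$ vanishes on $\Lambda_{a-1}$, where $a=z^{-1}(1)$.

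\emph{Case 1: $(D_m,\{1\})$, $(B_3,\{3\})$, $(B_m,\{1\})$, $(G_2,\{1\})$.} The flags are the isotropic vectors of an invariant quadratic form on $V_i$. In the first two cases $\dim V_i=2r$ and $\ell(z)\ge r-1$. There are two elements $u$ of length $r-1$ with $E(u)=\{i\}$. One of them is not $\ge z$, and $M_i(u)$ is maximal isotropic. In the last two cases $u=u_{-\alpha}\not\ge z$, where $\alpha$ is the short simple root, and $M_i(u)$ contains its orthogonal complement. So $K_i$ is isotropic in all four cases. As $X(f)\ne\emptyset$, a translate of $f$ lies in $K_i$, and $f$ is a flag.

\emph{Case 2: the other cases in $G_2$.} Here $\ell(z)\ge5$. A subvariety of type $[z,w]$ is a point or a translate of the curve $\Sigma_z$. So $f$ is a flag.

\emph{Case 3: $(B_3,\{2\})$.} View $f$ as a skew operator on $\C^7$. Being a flag along $\{2,3\}$ means that $f$ sends isotropic vectors to isotropic vectors. So $f^2$ is a scalar, which is zero since $\det f=0$. Then $f$ has rank two and isotropic image, and it is a flag.

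\emph{Case 4: $(C_m,\{2\})$, $(F_4,\{4\})$.} Identify $V_i\cong V_i^*$ with the traceless part of the Jordan algebra of self-adjoint operators on the symplectic space $(\C^{2m},\psi)$, or of the Albert algebra. Let $\kappa(f)$ be the traceless part of $f^2$. The root $z^{-1}\theta_s$ is negative. Comparing lengths, $u_\nu\not\ge z$ if $\nu$ is positive, or if $-\nu$ is simple and $\nu\ne z^{-1}\theta_s$. Hence $K_i$ has only positive and zero weights. Its zero weight space $K^0$ vanishes unless $z^{-1}\theta_s=-\alpha_k$ for some $k$, and in that case $K^0$ is contained in the line of vectors fixed by $L_{\Delta\setminus\{k\}}$.

We claim that $\kappa(K_i)\subset K_i$. By equivariance, $\kappa(K^0)\subset K^0$. The non-zero weight spaces are lines, so they are preserved by multiplication with $K^0$. If $\delta$, $\delta'$ and $\delta+\delta'$ are positive short roots, then $\xi_{\delta'}$ maps the weight space of $\delta$ onto that of $\delta+\delta'$. So the latter lies in $K_i$ if the former does. This proves the claim. Thus $X(f)\subset X(\kappa(f))$ if $\kappa(f)\neq0$, and \eqref{unique} gives $\kappa(f)\in\C f$. So $f$ satisfies a monic quadratic equation.

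We may assume $f\in K_i$. If its component in $K^0$ is zero, then $f$ is nilpotent, and so $f^2=0$. In $F_4$ this means that $f$ is a flag. In $C_m$ it means that $f\in\bigwedge^2U$ for an isotropic subspace $U$, which contradicts \eqref{levi} for $J=\{1,\dots,m-1\}$. If the component is non-zero, then $z^{-1}\theta_s=-\alpha_k$. As $z$ is not in the table, $G$ has type $C_m$ and $1<k<m-1$. Now $f$ is diagonalizable, with two orthogonal eigenspaces of dimensions $2k\ge4$ and $2m-2k\ge4$. Choose a non-degenerate $4$-space in each, and an isomorphism between them that changes the sign of $\psi$. Its graph is isotropic, and the form $\psi(f\cdot,\cdot)$ has rank four on it. So $f$ is not a flag along $\{1,2,3\}\ne\Delta$, a contradiction.

\emph{Case 5: $(C_m,\{1,2\})$.} Regard $f_1$ as a linear form and $f_2$ as a $2$-form modulo $\psi$. As $f$ is a flag along $\{1,2\}$, the form $f_1\wedge f_2$ vanishes on isotropic $3$-spaces. So it equals $\psi\wedge l$ for a linear form $l$. Then $\psi\wedge l\wedge f_1=0$, and $l\in\C f_1$ because $m\ge3$. We may therefore assume $f_1\wedge f_2=0$. Thus $f$ corresponds under $\psi$ to subspaces $F_1\subset F_2$, and $F_2$ is not isotropic since $f$ is not a flag.

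Let $b=z^{-1}(2)$, so that $a>b>z^{-1}(3)$. Since $z^{-1}\theta_s<0$, we have $a+b>2m+1$. If $b=2$, then $a=2m$ and $z^{-1}(2m)=1=z^{-1}(3)$, which is absurd. So $b\ge3$. By the tableau criterion, $v\ge z$ if and only if $v^{-1}(1)\ge a$ and $\min\{v^{-1}(1),v^{-1}(2)\}\ge b$. The wall of index $2$ is the greatest element violating the second condition. So for $\Lambda_\bullet\in X(f)$, the form $f_2$ vanishes on every isotropic plane that meets $\Lambda_{b-1}$. This means that every vector of $\Lambda_{b-1}$ is an eigenvector of the orthogonal projection onto $F_2$. As $\Lambda_{b-1}$ contains an isotropic plane, we get $\Lambda_{b-1}\subset F_2^\perp$. But $F_1\subset\Lambda_{a-1}^\perp=\Lambda_{2m+1-a}\subset\Lambda_{b-1}$. So $F_2$ is isotropic, a contradiction.

\emph{Case 6: $(A_m,\{1,m\})$.} Let $b=z^{-1}(m+1)$. If $a<b$, then $z=s_1\cdots s_{a-1}\cdot s_m\cdots s_b$ is in row 1. So $a>b$. For $\Lambda_\bullet\in X(f)$, the linear form $f_1$ vanishes on $\Lambda_{a-1}$, and dually the vector $f_m$ lies in $\Lambda_b$. Hence $f_1(f_m)=0$, and $f$ is a flag.

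\emph{Case 7: $(B_m,\{1,m\})$.} As in Case 1, $K_1$ has only positive weights. Clifford multiplication by a vector of weight $\epsilon_k$ acts on the weight lines of the spin module $V_m$ as $\xi_{\epsilon_k}$ does, up to scalars. So $K_1\cdot K_m\subset K_m$, and $f_1\cdot f_m\in\C f_m$ by \eqref{unique}. Since $f_1$ is isotropic, $f_1\cdot f_m=0$. We may assume $f_1=o_1$. The kernel of multiplication by $o_1$ is the $L_{\Delta\setminus\{1\}}$-module generated by $o_m$. This contradicts \eqref{levi}.

\emph{Case 8: $(C_m,\{1,m\})$, $m\ge3$.} By Lemma \ref{list} for the set $\{m\}$, the section $f_m$ is a flag. So $f$ corresponds to a line $F_1$ and a Lagrangian subspace $F_m\not\supset F_1$. For $t\le m$ let $r_v(t)=\#\{c\le t\mid v(c)>m\}$. Then $v\ge z$ if and only if $v^{-1}(1)\ge a$ and $r_v(t)\ge r_z(t)$ for all $t\le m$.

We claim that some wall $y$ has $r_y(t)<r_z(t)$ with $t<a$. A wall with $y^{-1}(1)<a$ has index $1$, so for $a>m$ any wall of index $m$ will do. Let $a\le m$. If $r_z(a)=0$, then $z$ preserves $\{1,\dots,a\}$, because $z^{-1}(2)<\dots<z^{-1}(m)$. Then $z$ is in row 1. So $z(b)>m$ for some $b<a$. Choose $v$ with $v(a)=2m$ whose first $m$ entries exceed $m$ in the same positions as those of $z$, except that the position $b$ is replaced by $a$. Then $v\not\ge z$, and $v$ violates only conditions on $r_v(t)$ with $t<a$. Any wall above $v$ proves the claim.

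By maximality, $y$ has index $m$ and $ys_k<y$ for $k\ne t$. So the set $Z_y(\{\Lambda_\bullet\})$ depends only on $\Lambda_t$. For $\Lambda_\bullet\in X(f)$ we have $\Lambda_t\subset F_1^\perp$, so the transvections along $F_1$ fix $\Lambda_t$. By \eqref{unique} they preserve $\{f_m=0\}$, and hence $F_m$. This forces $F_1\subset F_m$, a contradiction.

\emph{Case 9: $(F_4,\{1,4\})$.} Let $J=\{1,2,3\}$, $\beta=\alpha_1+\alpha_2+\alpha_3$ and $\gamma=\beta+\alpha_4$. The roots $\beta,\alpha_4,\gamma$ are the positive roots of a system of type $A_2$. We first show that
\begin{equation}\label{F4}
\beta,\alpha_4,\gamma\in I(v)\quad\text{for all }v\in[z,w].
\end{equation}
Write $v=ux'$ and $w=w_Jx$, with $u\in W_J$ and $x',x$ minimal in their cosets. Then $x'\le x$, so $ux\ge z$ and $u\ge z_J$. The root $\beta$ is the highest short root of $J$, and $z_J^{-1}\beta<0$ since $z_J$ is not in row 5. As $\beta$ is dominant for $J$, also $u^{-1}\beta<0$. So $\beta\in I(v)$. By Lemma \ref{wall}, $\alpha_4\in I(v)$, and \eqref{F4} follows.

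Next we specialize $f$. By Lemma \ref{list} for the set $\{1\}$, we may assume $f_1=o_1$. The coefficient of $\alpha_1$ in the depth gives a grading $V_4=V^0\oplus V^1\oplus V^2$ by irreducible $Sp_6$-modules of dimensions $6,14,6$. As $f$ is not a flag, $f_4\notin V^0$. The closure of the orbit of $[f_4]$ under $P^-_{\Delta\setminus\{1\}}$ therefore contains the closed $Sp_6$-orbit of $\PP(V^1)$ or of $\PP(V^2)$. The first contains the extremal vector $\xi_\gamma o_4$. The second contains a highest weight vector of $V_4$, whose $B^-$-orbit is dense in $G[o_4]$. In both cases the closure contains $[\xi_\gamma o_4]$, and hence $[o_4+\xi_\gamma o_4]$. So we may replace $f$ by the admissible tuple $(o_1,o_4+\xi_\gamma o_4)$. Let $G_\gamma$ be the subgroup of type $A_1$ with roots $\pm\gamma$. On the curve $G_\gamma B/B$, the sections $f_1$ and $f_4$ have no common zero, and neither vanishes at $eB$.

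The torus $(\ker\gamma)^\circ$ fixes $f$, so it has a fixed point in $X(f)\cap\Omega_w$. This point is $gv'B$, where $g\in G_\gamma$ and $v'<v:=s_\gamma v'$. In particular $v'\le w$. Let $y$ be a wall of index $i$. If $v'\le y$, then $f_i(gB)=0$. If $v\le y$, then $f_i$ vanishes on all of $G_\gamma B/B$, which is false. Hence $v\ge z$. By \eqref{F4}, $v'\notin[z,w]$, so $v'$ is below some wall. Then $gB\ne eB$, so the point lies in $BvB/B$, and $v\le w$.

Now \eqref{F4} applies to $v$, and gives
$$v'<s_\beta s_4v<s_4v,\qquad v'<s_4s_\beta v<s_\beta v<v.$$
By Lemma \ref{wall}, $s_4v$ is below a wall of index $4$. By \eqref{F4}, $s_\beta v\notin[z,w]$, so it is below a wall. That wall has index $1$, because $s_\beta\in W_J$ and $v\ge z$. Thus $v'$ is below walls of both indices, and $f_1(gB)=f_4(gB)=0$, a contradiction.
\end{proof}

\begin{Cor}\label{key}
Let $[z,w]$ be essential, and let $f$ be an admissible tuple that is not a flag. Let $J$ be minimal such that $f$ is not a flag along $J$. Then $z_J$ appears in Table \ref{table}, or $J$ has type $F_4$ and the pattern on its subdiagram $B_3$ appears in it.
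\end{Cor}
\begin{proof}
The restriction of a general translate of $f$ to $\B_J$ is cuspidal. It is admissible for $[z_J,w_J]$ by Lemma \ref{restrict}. Apply Lemma \ref{pattern} and Proposition \ref{cusp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $P=B$. The implication $(1)\Rightarrow(2)$ is trivial, $(2)\Rightarrow(3)$ is Proposition \ref{induce}, and $(3)\Rightarrow(4)$ is Proposition \ref{flexible}. Assume (4), and let $X$ have type $[z,w]$. In the rigid case $X$ is primitive, and all $d_i=1$ by Proposition \ref{H}. In the multi-rigid case all $d_i=1$ by Lemma \ref{ranktwo} and Proposition \ref{degree}. By Corollary \ref{key}, the equations of the $H_i(X)$ form a flag. So $X$ lies on a translate of $\Sigma_z$.

For general $P$, taking preimages shows that (1) for $\B$ implies (1) for $G/P$, and hence (2) for $G/P$. It remains to deduce (2) for $\B$. Let $X\subset\B$ be irreducible of class $c\sigma_v$ with $v\in[z,w]$. Write $v=uy$ with $u\in W^P$ and $y\in W_P$. Then $u\in[z,w]$. By Corollary \ref{sweep}, $Z_y(X)\supset X$ has class $c'\sigma_u$ with $c'\mid c$. This class is killed by $\pi_{k*}$ for all $s_k\in W_P$, so $Z_y(X)$ is the preimage of a subvariety of $G/P$. It therefore lies on a translate of $\Sigma_z$.
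\end{proof}

\section{The rigidity problem in type $A$}\label{typeA}
In this section we translate Theorem \ref{main} into rank conditions.

\subsection{Partial flag varieties}
The permutation of $\Sigma_v$ is $a\mapsto v^{-1}(n+1-a)$. We relabel the node $n-a$ as $a$, so that left multiplication by $s_a$ exchanges the entries in positions $a$ and $a+1$. By \cite[Proposition 4.6]{RWY}, the walls of $z$ correspond to the essential pairs $(a,t)$ of $p$. The wall of $(a,t)$ has index $a$, and an element is below it exactly when it violates the rank condition at $(a,t)$. So $s_aw$ is below this wall exactly when \eqref{tight} holds.

\begin{proof}[Proof of Theorem \ref{thmA}]
Only rows 1 and 2 of the table occur, and the latter only for $D_3$. Let $a$ be an essential sub-index, with $a+1<n$, and let $J=\{a,a+1\}$. The condition of rank two fails for $J$ at the node $a$ exactly when $z_J=s_a$. If $a+1$ is essential, then $z_J\ne s_a$, and $q(a+2)>q(a+1)>t_-(a)$. Otherwise $z_J=s_a$ if and only if $s_ax$ satisfies the essential conditions $(a,t)$. The permutation of $s_ax$ is obtained from $q$ by arranging $q(a),q(a+1),q(a+2)$ in the order middle, largest, smallest. By \eqref{tight}, it satisfies the condition $(a,t)$ if and only if $q(a+2)\le t$. Hence
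\begin{equation}\label{right}
z_{\{a,a+1\}}=s_a\iff q(a+2)\le t_-(a).
\end{equation}
The same count, with the entries in the relative orders $312$ and $4231$, gives
\begin{align}
z_{\{a-1,a\}}=s_a&\iff q(a-1)>t_+(a),\label{left}\\
z_{\{a-1,a,a+1\}}=s_a&\iff q(a-1)>t_+(a)\text{ and }q(a+2)\le t_-(a).\label{both}
\end{align}
At the ends of the diagram, the conventions for $q(0)$ and $q(n+1)$ make the corresponding right sides false. So condition (2) excludes exactly row 2 (resp.\ row 2 and the non-multi-rigid patterns of rank two).

Let $a<b$ be consecutive essential sub-indices, and let $J=\{a,\dots,b\}$. Let $q'$ be the permutation of $z_Jx$. As in Case 6 above, $z_J$ is in row 1 exactly when $q'(a)>q'(b+1)$. Applying this to $[z,z]$, we see that $\sigma_z$ itself is not rigid if $p(a)>p(b+1)$.

Conversely, suppose $p(a)<p(b+1)$. Let $t$ be the least integer $\ge p(a)$ with $p^{-1}(t+1)>a$. Let $t'$ be the greatest integer $<p(b+1)$ with $p^{-1}(t')\le b$. Then $(a,t)$ and $(b,t')$ are essential, and $t\le t'$. Since $q'$ also satisfies \eqref{tight}, we get $q'(a)\le t\le t'<q'(b+1)$. So row 1 does not occur on $J$.
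\end{proof}

\subsection{Grassmannians}
\begin{proof}[Proof of Theorem \ref{thmG}]
We always have $\gamma_i(X)\ge m$, with equality if $m=n-k+i$. Otherwise let $\Sigma_z=\{\Lambda\mid\dim(\Lambda\cap F_m)\ge i\}$, whose only essential pair is $(m,k)$. For every $a\in A'$, the interval $[z,a]$ is essential and $X$ has type $[z,a]$. The hypersurface $H=H_m(X)$ does not depend on $a$.

If (1) and (2) hold, then by \eqref{left} and \eqref{right} we may apply Lemma \ref{ranktwo} to every node $j\neq m$, choosing $a\in A'$ according to $j$. So $H$ has degree one by Proposition \ref{degree}. If (3) holds, $H$ has degree one by Proposition \ref{H}. Suppose that $H$ is not a Schubert divisor. By Corollary \ref{key}, the pattern of $[z,a]$ on $\{m-1,m,m+1\}$ is $s_m$ for every $a\in A'$. By \eqref{both}, both (1) and (2) then fail, a contradiction. So $X$ lies on a translate of $\Sigma_z$.
\end{proof}

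\begin{Ex}
One cannot replace $A'$ by $A$ in Theorem \ref{thmG}. A general complete intersection threefold of high degree in $G(3,6)$ has the terms $(2,3,4)$, $(1,3,5)$ and $(1,2,6)$. For $i=2$ we have $m=3$. The first term has $a_1=m-1$ and the last has $a_3=m+3$. However, the threefold lies in no Pl\"ucker hyperplane, so $\gamma_2>3$.
\end{Ex}

\begin{proof}[Proof of Corollary \ref{corG}]
If the condition holds, the interval is essential, and it is multi-rigid by Theorem \ref{thmA}. Conversely, let $[a,b]$ be multi-rigid. Then so is $[a,b']$ whenever $\Sigma_b\subset\Sigma_{b'}\subset\Sigma_a$. Taking $b'=a$, Theorem \ref{thmA} shows that the condition holds with $a$ in place of $b$.

Suppose that it fails for $b$ at $i$. Then $b_{i-1}\le a_i-2$ or $b_{i+1}\le a_i+2$. In the first case, consider the maximal run of consecutive integers in $a$ that ends at $a_i$, and define $b'$ by lowering all its entries except $a_i$ by one. In the second case, define $b'$ from $a$ by replacing $a_{i+1}$ with $a_i+2$. In both cases $\Sigma_b\subset\Sigma_{b'}$, the interval $[a,b']$ is essential, and one of the inequalities of Theorem \ref{thmA} fails at $a_i$. This is a contradiction.
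\end{proof}

\section{Non-essential intervals}\label{noness}
In this last section we examine the hypothesis of Theorem \ref{main}. For Schubert varieties defined by a single condition, it is necessary for multi-rigidity.

\begin{Prop}\label{onewall}
If $z$ has a single wall and $[z,w]$ is multi-rigid, then $[z,w]$ is essential.
\end{Prop}
\begin{proof}
Let $y$ be the wall, of index $i$, and suppose $w\not\le s_iy$. By \eqref{support}, $S(Z_y(\Sigma_w))$ contains no simple reflection. So $Z_y(\Sigma_w)$ has codimension at least two. For an irreducible curve $C\subset G$, let $X$ be the closure of $C\cdot\Sigma_w$, which is the preimage of a subvariety of $G/P$. Then $Z_y(X)$ is the closure of $C\cdot Z_y(\Sigma_w)$, so it is not $\B$. Hence $X$ has type $[z,w]$. We can choose $C$ through any finite set of points, and so arrange that no non-zero element of $V_i$ vanishes on $X$. Then $X$ lies on no translate of $\Sigma_z\subset\Sigma_{s_i}$.
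\end{proof}

When there are several walls of the same index, a new phenomenon occurs: they may be realized by different subspaces.

\begin{Ex}\label{counter}
In $F(2,5;7)$, let
$$\Sigma_z=\{\Lambda_2\subset F_3\subset\Lambda_5\}\cong\PP^2\times G(2,4),\qquad\Sigma_w=\{\Lambda_2\subset F_3,\ \Lambda_5=F_5\}\cong\PP^2.$$
We claim that condition (2) of Theorem \ref{main} holds for all multiples, but that $[z,w]$ is not rigid.

Let $Y$ be irreducible of class $c\sigma_v$, with $v\in[z,w]$. Then $\Sigma_v=\PP^2\times\Sigma'$ for a Schubert variety $\Sigma'\subset G(2,4)$. By Corollary \ref{sweep}, the images of $Y$ in the two Grassmannians have classes proportional to those of the images of $\Sigma_v$. Since $\sigma_{2,3}$ is multi-rigid, the first image is $G(2,F)$ for a $3$-space $F$. The second image $Y'$ has dimension $\dim\Sigma'$. Comparing dimensions, $Y=G(2,F)\times Y'$. So $F\subset\Lambda_5$ for all $\Lambda_5\in Y'$, and $Y$ lies on a translate of $\Sigma_z$.

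Now take $3$-spaces $F$ and $F'$ with $F\cap F'=0$, and set
$$X=\{(\Lambda,\Lambda+F')\mid\Lambda\in G(2,F)\}.$$
The variety $X$ satisfies $\Lambda_2\subset F$ and $F'\subset\Lambda_5$, so all its terms are $\ge z$. It maps isomorphically onto $G(2,F)$, so $w$ is a term with coefficient $1$. Thus $X$ is primitive of type $[z,w]$. A translate of $\Sigma_z$ containing $X$ would have to be defined by $F$, but $F\not\subset\Lambda+F'$.
\end{Ex}

\end{document}
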